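\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Local Search Guarantees\\for Localizable Set Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

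\begin{document}
\maketitle

\begin{abstract}
Fujii (2020) bounded the approximation ratio of local search for localizable set functions under matroid, $p$-matroid intersection, and $p$-exchange system constraints. The difficulty of that analysis lies in two imported exchange lemmas, which have separate proofs. We give a self-contained analysis that derives both from one weighted statement, proved by cutting a short piece out of a shortest cycle of positive weight. Apart from basic properties of matroids, we use only Hall's theorem, K\H{o}nig's edge-coloring theorem, and Farkas' lemma. The same argument covers the accelerated algorithms for sparse optimization.
\end{abstract}

\section{Introduction}\label{sec:intro}

Local search is usually analyzed by comparing the current solution $X$ with an optimal solution $X^*$. One finds a family of small feasible exchanges that inserts every element of $X^*\setminus X$ equally often and deletes no element of $X\setminus X^*$ too often. One then shows that these exchanges are profitable on average.

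\citet{Fujii20} turned the second step into a property of the objective function, called \emph{localizability}. The main theorem of that paper says that, for an $(\alpha,\beta_1,\beta_2)$-localizable objective under a $p$-matroid intersection or $p$-exchange system constraint, local search with parameter $q$ converges geometrically to the approximation ratio
\[
  \frac{\alpha}{\beta_1(p-1+1/q)+\beta_2}.
\]
Given the family of exchanges, the theorem takes a few lines. The work is in constructing the family, and for this Fujii quotes a lemma of \citet{LSV10} and a lemma of \citet{FNSW11}, whose full proof is in \citet{Fel13}.

We avoid the construction. By Farkas' lemma, the family exists as soon as \emph{one} profitable exchange can be found for every suitable choice of rewards on $X^*\setminus X$ and costs on $X\setminus X^*$. This is an easier task, because the weights tell us what to choose.

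\begin{table}[t]
\centering
\caption{The ingredients of the two proofs. The middle column describes the proofs of the lemmas quoted by \citet{Fujii20}.}
\label{tab:compare}
\smallskip
\small
\begin{tabular}{@{}p{0.2\textwidth}p{0.43\textwidth}p{0.29\textwidth}@{}}
\toprule
Task & Earlier proof & This paper\\
\midrule
First two matroids & Repeated splitting of paths and cycles, with doubling of multiplicities; the unique-matching theorem & One shortest positive cycle\\
\addlinespace
Other $p-2$ matroids & A generalized Rota exchange property, proved by matroid union & Steinitz exchange in order of cost\\
\addlinespace
$p$-Exchange systems & A separate construction of a labeled multiset of paths & Reduction to $p$ matroids by edge coloring\\
\addlinespace
The whole family & Explicit count of multiplicities & Farkas' lemma\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Our contribution.}
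We prove Fujii's main theorem (Theorem~\ref{thm:main}) with the same ratio and the same rate of convergence, together with its single-matroid version and its consequences for sparse optimization. What we contribute is the proof, which Table~\ref{tab:compare} compares with the earlier one. It rests on three observations.
\begin{itemize}
\item Once costs are fixed, a matroid can be replaced by a price on each inserted element. This disposes of all but two matroids.
\item For the remaining two, every piece of a shortest positive cycle in the exchange graph gives a feasible exchange. A single cycle is enough.
\item Between any two feasible sets, a $p$-exchange system contains an intersection of $p$ partition matroids. Exchange systems therefore need no analysis of their own.
\end{itemize}

\subsection{Related Work}

\paragraph{Exchange lemmas.}
The exchange statement that we reprove (Lemma~\ref{lem:cover}) is due in substance to \citet{LSV10} and \citet{FNSW11}. The ideas of treating two matroids by an exchange graph, cutting its cycles into short pieces, and paying separately for the other $p-2$ matroids come from \citet{LSV10}. For two matroids, \citet[Lemma~3.3]{CVZ11} give a fractional version with the same exchange sizes as ours; see also \citet{CEZ17}, who pad with free elements as we do. \citet{BZ19} express such lemmas as membership in a cone and obtain a common framework for submodular maximization under both kinds of constraint. They keep the two kinds as separate cases, since neither class contains the other. Our reduction is consistent with this, because its matroids depend on the pair $X,X^*$.

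\paragraph{Weighted matroid intersection.}
Taking an improving cycle with as few vertices as possible is a classical device; see \citet{BCG86} and \citet[Section~41.3]{Schrijver}. Our feasibility argument is a direct version of it that bypasses unique matchings. \citet{CRSVZ26} instead decompose a cycle into feasible exchanges using the integrality of the matroid intersection polytope. For large $p$, other algorithms now achieve better ratios for linear and submodular objectives \citep{ST25,FW26,ST26}. Those results do not address the algorithm or the class of objectives considered here.

\paragraph{Sparse optimization.}
Localizability, the accelerated algorithms, and the estimates from restricted strong concavity and smoothness are all due to \citet{Fujii20}. We include the short proofs of these estimates to keep the paper self-contained.

\subsection{Organization}
Section~\ref{sec:setting} fixes the setting and Section~\ref{sec:loc} recalls localizability. Section~\ref{sec:alg} states the main theorem, and Section~\ref{sec:acc} states the guarantee for the accelerated algorithms. The proofs are in Appendix~\ref{sec:proofs}, where Sections~\ref{sec:exchange} and~\ref{sec:mainproof} form a complete proof of the main theorem.

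\section{Problem Setting}\label{sec:setting}

\paragraph{Set function maximization.}
We maximize a monotone function $f\colon 2^N\to\bbR_{\ge0}$ over a nonempty family $\calI$ of subsets of $N=\{1,\dots,n\}$ that is closed under taking subsets. We write $s\ge1$ for the largest size of a member of $\calI$.

\begin{definition}[Constraints]\label{def:constraints}
The family $\calI$ is a \emph{matroid} if, whenever $S,S'\in\calI$ and $|S|<|S'|$, some element of $S'\setminus S$ can be added to $S$ without leaving $\calI$. It is a \emph{$p$-matroid intersection} if it consists of the common independent sets of $p$ matroids on $N$. It is a \emph{$p$-exchange system} if for all $S,S'\in\calI$ there is a bipartite graph between $S'\setminus S$ and $S\setminus S'$, of maximum degree at most $p$, such that
\[
  (S\setminus\Gamma(Y))\cup Y\in\calI\qquad\text{for every }Y\subseteq S'\setminus S,
\]
where $\Gamma(Y)$ is the set of neighbors of $Y$.
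\end{definition}

\paragraph{Sparse optimization.}
Here $f(X)=\max\{u(\bfw):\supp(\bfw)\subseteq X\}$, where $u\colon\bbR^n\to\bbR$ is continuously differentiable and $u(\bfzero)\ge0$. Given a positive integer $t$, we assume that there are constants $m=m_{2s}>0$ and $M=M_{s,t}$ with
\begin{align}
u(\bfv)-u(\bfw)-\langle\nabla u(\bfw),\bfv-\bfw\rangle&\le-\tfrac m2\|\bfv-\bfw\|^2
&&\text{if }\|\bfv\|_0,\|\bfw\|_0,\|\bfv-\bfw\|_0\le2s,\label{eq:rsc}\\
u(\bfv)-u(\bfw)-\langle\nabla u(\bfw),\bfv-\bfw\rangle&\ge-\tfrac M2\|\bfv-\bfw\|^2
&&\text{if }\|\bfv\|_0,\|\bfw\|_0\le s\text{ and }\|\bfv-\bfw\|_0\le t.\label{eq:rsm}
\end{align}
These conditions are \emph{restricted strong concavity} and \emph{restricted smoothness}. They force $\kappa:=M/m\ge1$. For $|X|\le s$, the maximum defining $f(X)$ is attained at a unique vector $\bfw^{(X)}$.

\paragraph{Notations.}
We abbreviate $X\cup\{a\}$ and $X\setminus\{a\}$ to $X+a$ and $X-a$, and $\triangle$ is the symmetric difference. For a weight function $c$ we put $c(D)=\sum_{b\in D}c(b)$. The vector $\bfw_D$ agrees with $\bfw$ on $D$ and is zero elsewhere, and $\|\bfw\|_0=|\supp(\bfw)|$.

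\section{Localizability of Set Functions}\label{sec:loc}

\begin{definition}[Localizability; \citealp{Fujii20}]\label{def:loc}
Let $\alpha,\beta_1,\beta_2\ge0$. The function $f$ is \emph{$(\alpha,\beta_1,\beta_2)$-localizable with size $s$ and exchange size $t$} if
\[
  \sum_{P\in\calP}\bigl(f(X\triangle P)-f(X)\bigr)\ge\alpha k f(X^*)-(\beta_1\ell+\beta_2k)f(X)
\]
holds for all sets $X,X^*$ of size at most $s$, all integers $1\le k\le\ell$, and all multisets $\calP$ of subsets of $X\triangle X^*$ such that
\begin{itemize}
\item $|P|\le t$ and $|X\triangle P|\le s$ for each $P\in\calP$;
\item each element of $X^*\setminus X$ lies in at least $k$ members of $\calP$, and each element of $X\setminus X^*$ in at most $\ell$.
\end{itemize}
\end{definition}

The original definition does not impose $k\le\ell$ or $|X\triangle P|\le s$. Adding these conditions only weakens the hypothesis of the theorems below. They are also used tacitly in the original proof of the next statement.

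\begin{proposition}[{\citealp[Proposition~8]{Fujii20}}]\label{prop:sparse}
Under \eqref{eq:rsc} and \eqref{eq:rsm}, the objective of sparse optimization is $(1/\kappa,\kappa,0)$-localizable with size $s$ and exchange size $t$.
\end{proposition}

\section{Local Search Algorithms}\label{sec:alg}

Each algorithm assigns to a feasible set $X$ a neighborhood $\calF(X)\subseteq\calI$. An iteration moves to a neighbor of largest value if that value exceeds $f(X)$. Otherwise the algorithm stops, and $X$ counts as the solution at all later times. Throughout, $X^*$ is an optimal solution and $\beta_1+\beta_2>0$.

\subsection{A Matroid Constraint}

The algorithm starts from any base, and $\calF(X)$ consists of the bases $X-b+a$ with $b\in X$ and $a\notin X$.

\begin{theorem}[{\citealp[Theorem~9]{Fujii20}}]\label{thm:matroid}
Let $\calI$ be a matroid, and let $f$ be $(\alpha,\beta_1,\beta_2)$-localizable with size $s$ and exchange size $2$. Put $\beta=\beta_1+\beta_2$. The solution $X$ after $T$ iterations satisfies
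\[
  f(X)\ge\frac\alpha\beta\bigl(1-e^{-\beta T/s}\bigr)f(X^*).
\]
If the algorithm stops at $X$, then $f(X)\ge(\alpha/\beta)f(X^*)$.
\end{theorem}

\subsection{$p$-Matroid Intersection and $p$-Exchange System Constraints}

Fix integers $p\ge2$ and $q\ge1$. The algorithm starts from any feasible set, and $\calF(X)$ consists of the $X'\in\calI$ with
\begin{align*}
|X'\setminus X|&\le2q, & |X\setminus X'|&\le2pq &&\text{for a $p$-matroid intersection},\\
|X'\setminus X|&\le q, & |X\setminus X'|&\le pq-q+1 &&\text{for a $p$-exchange system}.
\end{align*}

\begin{theorem}[Main theorem; {\citealp[Theorem~12]{Fujii20}}]\label{thm:main}
Let $\calI$ be a $p$-matroid intersection or a $p$-exchange system, and let $f$ be $(\alpha,\beta_1,\beta_2)$-localizable with size $s$ and exchange size $t\ge pq+1$. Put $\beta=\beta_1(p-1+1/q)+\beta_2$. The solution $X$ after $T$ iterations satisfies
\[
  f(X)\ge\frac\alpha\beta\bigl(1-e^{-\beta T/s}\bigr)f(X^*).
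\]
If the algorithm stops at $X$, then $f(X)\ge(\alpha/\beta)f(X^*)$.
\end{theorem}

The original statement takes $t=pq+1$ for exchange systems and the larger value $t=2p(q+1)$ for matroid intersections, so both are covered. We have restored a minus sign missing from its exponent. Our proof uses only the smaller of the two neighborhoods, for either constraint.

To treat all three constraints together, we set $p=q=1$ for a single matroid and write
\[
  \rho=p-1+1/q.
\]

\section{Acceleration for Sparse Optimization}\label{sec:acc}

For $|X|\le s$, put $\bfw=\bfw^{(X)}$ and $\bfg=\nabla u(\bfw)$, and define the estimated gain
\[
  h_X(X')=\frac1{2M}\|\bfg_{X'\setminus X}\|^2-\frac M2\|\bfw_{X\setminus X'}\|^2.
\]
Fujii's two accelerated algorithms change the way a neighbor is selected. The \emph{semi-oblivious} algorithm groups the neighbors $X'$ by the inserted set $X'\setminus X$ and keeps from each group one that minimizes $\|\bfw_{X\setminus X'}\|$. It moves to the best of these if this increases $f$. The \emph{non-oblivious} algorithm moves to a neighbor maximizing $h_X$ if the maximum is positive. Each stops when it has no move.

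\begin{theorem}[{cf.\ \citealp[Theorems~13 and~14]{Fujii20}}]\label{thm:acc}
Assume \eqref{eq:rsc} and \eqref{eq:rsm}, with $t=2$ for a matroid, $t=pq+1$ for a $p$-exchange system, and $t=2q(p+1)$ for a $p$-matroid intersection. For either accelerated algorithm, the solution $X$ after $T$ iterations satisfies
\[
  f(X)\ge\frac1{\rho\kappa^2}\bigl(1-e^{-\rho\kappa T/s}\bigr)f(X^*).
\]
If the algorithm stops at $X$, then $f(X)\ge f(X^*)/(\rho\kappa^2)$.
\end{theorem}

\begin{remark}\label{rem:t}
For matroid intersections the source prints $t=2p(q+1)$, whereas a move can change $2q(p+1)$ elements. We also prove Theorem~\ref{thm:acc} for the printed value, with one exception: the $T$-iteration bound for the non-oblivious algorithm when $q>p$. There the original proof applies \eqref{eq:rsm} to moves that may exceed $t$, and we do not claim the bound. It does hold if that algorithm is restricted to moves of at most $t$ elements.
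\end{remark}

\appendix

\section{Proofs}\label{sec:proofs}

We use the elementary properties of circuits, span, and contraction in matroids, and three textbook theorems \citep[see][]{Schrijver}.
\begin{itemize}
\item \emph{Hall.} A bipartite graph with sides of equal size has a perfect matching if every subset $D$ of one side has at least $|D|$ neighbors.
\item \emph{K\H{o}nig.} The edges of a bipartite graph of maximum degree at most $p$ can be partitioned into $p$ matchings.
\item \emph{Farkas.} If a rational system $U\lambda=\xi$, $V\lambda\le\zeta$, $\lambda\ge0$ has no rational solution, then there are vectors $r$ and $c\ge0$ with $r^\top U\le c^\top V$ and $r^\top\xi>c^\top\zeta$.
\end{itemize}

\subsection{Exchanges in Matroids, $p$-Matroid Intersections, and $p$-Exchange Systems}\label{sec:exchange}

We begin with two facts about a single matroid. The first is due to \citet{Brualdi69}. The second is the Steinitz exchange argument, carried out in order of cost.

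\begin{lemma}\label{lem:one}
Let $A$ and $B$ be disjoint independent sets of a matroid, both of size $d$.
\begin{enumerate}
\item[(a)] The pairs $(a,b)\in A\times B$ for which $B-b+a$ is independent contain a perfect matching.
\item[(b)] For any costs $c\colon B\to\bbR_{\ge0}$ there are prices $x\colon A\to\bbR_{\ge0}$ with $x(A)=c(B)$ and the following property. For every $Y\subseteq A$ there is $D\subseteq B$ such that $(B\setminus D)\cup Y$ is independent, $|D|\le|Y|$, and $c(D)\le x(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $D\subseteq B$, extend $B\setminus D$ to an independent set of size $d$ by $|D|$ elements of $A$. For each of these elements $a$, extending $(B\setminus D)+a$ to size $d$ by elements of $B$ gives an independent set $B-b+a$ with $b\in D$. So Hall's condition holds.

(b) Number $B$ so that $c(b_1)\ge\dots\ge c(b_d)$. We can number $A$ so that every set
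\[
  I_i=\{b_1,\dots,b_{i-1},a_i,\dots,a_d\}
\]
is independent. Indeed, start from $I_1=A$, obtain $I_{i+1}$ by extending $\{b_1,\dots,b_i\}$ to size $d$ with elements of $I_i$, and call the element left out $a_i$. Put $x(a_i)=c(b_i)$.

Now start from $B$ and insert the elements of $Y$ in decreasing order of index. If inserting $a_i$ creates a circuit, this circuit is not contained in $I_i$, so it contains some $b_j$ with $j\ge i$. Deleting $b_j$ restores independence at cost $c(b_j)\le x(a_i)$. Let $D$ be the set of deleted elements.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[One profitable exchange]\label{lem:core}
Let $p\ge2$, and let $A$ and $B$ be disjoint common independent sets of matroids $\calM_1,\dots,\calM_p$. Suppose that $r\colon A\to\bbR$ and $c\colon B\to\bbR_{\ge0}$ satisfy $r(A)>\rho\,c(B)$. Then there are $Y\subseteq A$ and $D\subseteq B$ such that $(B\setminus D)\cup Y$ is a common independent set and
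\[
  |Y|\le q,\qquad |D|\le pq-q+1,\qquad r(Y)>c(D).
\]
\end{lemma}

\begin{proof}
We may assume $|A|=|B|$: pad the smaller set with new elements of weight zero that lie in no circuit, and discard them at the end. Let $x_3,\dots,x_p$ be the prices given by Lemma~\ref{lem:one}(b) for $\calM_3,\dots,\calM_p$. Form a bipartite digraph on $A\cup B$ with arcs
\[
  a\to b\ \text{ if $B-b+a$ is independent in $\calM_1$},\qquad
  b\to a\ \text{ if $B-b+a$ is independent in $\calM_2$},
\]
and with vertex weights
\[
  z(a)=r(a)-\sum_{j=3}^p x_j(a),\qquad z(b)=-(1+1/q)\,c(b).
\]
The total weight is $r(A)-\rho\,c(B)>0$. By Lemma~\ref{lem:one}(a) there is a perfect matching of arcs in each direction, and together they partition the vertices into directed cycles. Hence some cycle has positive weight. Let $C$ be a positive cycle with the fewest vertices. Write $v^+$ and $v^-$ for the successor and predecessor of $v$ on $C$, and extend this notation to sets.

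\medskip\noindent
\emph{Claim. For every $Y\subseteq A\cap C$, the set $(B\setminus Y^+)\cup Y$ is independent in $\calM_1$, and $(B\setminus Y^-)\cup Y$ is independent in $\calM_2$.}

\smallskip
Suppose that the first set contains a circuit $Z$ of $\calM_1$. Since $B$ is independent, $Z$ meets $Y$. Take any $a\in Z\cap Y$. It lies in $\spn(Z-a)$ but not in $\spn(B-a^+)$, so some $a'\in Z-a$ also lies outside $\spn(B-a^+)$. As $Z\cap B\subseteq B-a^+$, we have $a'\in Z\cap Y$, and $a'\to a^+$ is an arc. This arc closes the segment of $C$ from $a^+$ to $a'$ into a cycle that misses $a$. By the choice of $C$, the segment has weight at most $0$.

Iterating $a\mapsto a'$ in the finite set $Z\cap Y$ leads to a periodic orbit. The segments of this orbit, laid end to end, go around $C$ a positive whole number of times. Their total weight is therefore positive, a contradiction. Reversing all arcs gives the statement for $\calM_2$ and completes the proof of the claim.

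\medskip
Next we find $Y\subseteq A\cap C$ such that, with $D_0=Y^+\cup Y^-$,
\begin{equation}\label{eq:window}
  |Y|\le q,\qquad |D_0|\le q+1,\qquad z(Y)>c(D_0).
\end{equation}
If $|A\cap C|\le q$, take $Y=A\cap C$; then $D_0=B\cap C$ and $z(Y)-c(D_0)\ge z(C)>0$. Otherwise let $Y$ range over the sets of $q$ cyclically consecutive vertices of $A\cap C$. Each vertex of $A\cap C$ lies in $q$ of the sets $Y$, and each vertex of $B\cap C$ lies in $q+1$ of the corresponding sets $D_0$. So the values $z(Y)-c(D_0)$ sum to $q\,z(C)>0$, and one of them is positive.

Finally, let $D_j$ be the set that Lemma~\ref{lem:one}(b) provides for $Y$ in $\calM_j$, and put $D=D_0\cup D_3\cup\dots\cup D_p$. The set $(B\setminus D)\cup Y$ is independent in $\calM_1$ and $\calM_2$ by the claim, and in the other matroids by construction. By \eqref{eq:window}, $|D|\le q+1+(p-2)q=pq-q+1$ and
\[
  c(D)\le c(D_0)+\sum_{j=3}^p x_j(Y)<z(Y)+\sum_{j=3}^p x_j(Y)=r(Y).\qedhere
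\]
\end{proof}

Duality now yields the whole family of exchanges, for all three constraints.

\begin{lemma}\label{lem:cover}
Let $X,X^*\in\calI$, both bases in the case of a single matroid. Put $A=X^*\setminus X$ and $B=X\setminus X^*$. There are positive integers $k$ and $\ell=\rho k$ and a multiset $\calP$ of subsets of $A\cup B$ such that
\begin{enumerate}
\item[(i)] every $P\in\calP$ meets $A$ and satisfies $X\triangle P\in\calF(X)$, $|P\cap A|\le q$, and $|P\cap B|\le pq-q+1$;
\item[(ii)] each element of $A$ lies in exactly $k$ members of $\calP$, and each element of $B$ in at most $\ell$.
\end{enumerate}
In particular, $|P|\le pq+1$ for all $P\in\calP$, and $|\calP|\le k|A|\le ks$.
\end{lemma}

\begin{proof}
For a single matroid, contract $X\cap X^*$ and take the matching of Lemma~\ref{lem:one}(a), with $k=\ell=1$.

Let $p\ge2$. We first find $p$ matroids on $A\cup B$, with $A$ and $B$ independent in each, such that $(X\cap X^*)\cup Z\in\calI$ for every common independent set $Z$. For a matroid intersection, contract $X\cap X^*$ in the given matroids and restrict them to $A\cup B$. For an exchange system, take the graph of Definition~\ref{def:constraints} with $S=X$ and $S'=X^*$, and split it into $p$ matchings by K\H{o}nig's theorem. The sets that contain no edge of the $j$th matching form a partition matroid $\calM_j$. A common independent set $Z$ contains no edge at all. So with $Y=Z\cap A$ we have $(X\cap X^*)\cup Z\subseteq(X\setminus\Gamma(Y))\cup Y\in\calI$.

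Let $\calE$ be the family of all $P\subseteq A\cup B$ satisfying (i), and consider the system
\[
  \sum_{P\ni a}\lambda_P=1\quad(a\in A),\qquad
  \sum_{P\ni b}\lambda_P\le\rho\quad(b\in B),\qquad
  \lambda_P\ge0\quad(P\in\calE).
\]
If it had no rational solution, Farkas' lemma would give $r$ and $c\ge0$ with $r(A)>\rho\,c(B)$ and $r(P\cap A)\le c(P\cap B)$ for all $P\in\calE$. But Lemma~\ref{lem:core} gives $Y$ and $D$ with $r(Y)>c(D)\ge0$. Then $Y\neq\emptyset$, so $Y\cup D\in\calE$, a contradiction. Hence a rational solution exists. Let $k$ be a common denominator of $\rho$ and the $\lambda_P$, and take $k\lambda_P$ copies of each $P$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:matroid} and~\ref{thm:main}}\label{sec:mainproof}

\begin{proof}
In both theorems $\beta=\beta_1\rho+\beta_2$. For a single matroid, monotonicity lets us assume that $X^*$ is a base. Consider an iteration that starts at $X$, and let $\delta\ge0$ be its gain in $f$, with $\delta=0$ if the algorithm stops. Take $\calP$ from Lemma~\ref{lem:cover}. Each $X\triangle P$ is a neighbor of $X$, so $\delta\ge f(X\triangle P)-f(X)$. Localizability gives
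\[
  ks\,\delta\ge|\calP|\,\delta\ge\sum_{P\in\calP}\bigl(f(X\triangle P)-f(X)\bigr)\ge k\bigl(\alpha f(X^*)-\beta f(X)\bigr).
\]
In terms of the gap $\Delta=(\alpha/\beta)f(X^*)-f(X)$, this reads
\begin{equation}\label{eq:progress}
  \delta\ge(\beta/s)\,\Delta.
\end{equation}
If the algorithm stops, then $\Delta\le0$, as required. In general $\Delta$ never increases, and while it is positive an iteration replaces it by at most $(1-\beta/s)\Delta\le e^{-\beta/s}\Delta$. Since $f\ge0$, the initial gap is at most $(\alpha/\beta)f(X^*)$. After $T$ iterations we therefore have $\Delta\le e^{-\beta T/s}(\alpha/\beta)f(X^*)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sparse}}

The proposition follows by combining the two parts of the next lemma, whose proof is the computation of \citet{Fujii20}.

\begin{lemma}\label{lem:surrogate}
Let $|X|\le s$ and $\bfw=\bfw^{(X)}$.
\begin{enumerate}
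\item[(a)] If $|X'|\le s$ and $|X'\setminus X|+|\supp(\bfw)\setminus X'|\le t$, then $f(X')-f(X)\ge h_X(X')$. In particular, this holds if $|X'|\le s$ and $|X\triangle X'|\le t$.
\item[(b)] For $X^*,k,\ell,\calP$ as in Definition~\ref{def:loc}, we have $\sum_{P\in\calP}h_X(X\triangle P)\ge(k/\kappa)f(X^*)-\ell\kappa f(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the optimality of $\bfw$, the gradient $\bfg=\nabla u(\bfw)$ vanishes on $X$. For (a), apply \eqref{eq:rsm} to $\bfv=\bfw_{X\cap X'}+\bfg_{X'\setminus X}/M$, which is supported in $X'$. This gives $f(X')\ge u(\bfv)\ge f(X)+h_X(X')$.

For (b), put $A=X^*\setminus X$, $B=X\setminus X^*$, $G=\frac1{2m}\|\bfg_A\|^2$, and $W=\frac m2\|\bfw_B\|^2$. Taking $\bfv=\bfzero$ in \eqref{eq:rsc} gives $f(X)-W\ge u(\bfzero)\ge0$. Taking $\bfv=\bfw^{(X^*)}$ gives
\[
  f(X^*)-f(X)\le\langle\bfg_A,\bfv_A\rangle-\tfrac m2\|\bfv_A\|^2-W\le G-W.
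\]
Counting how often each coordinate occurs, and then using $k/\kappa\le\ell\kappa$, we obtain
\[
  \sum_{P\in\calP}h_X(X\triangle P)\ge\frac k\kappa G-\ell\kappa W
  \ge\frac k\kappa f(X^*)-\frac k\kappa\bigl(f(X)-W\bigr)-\ell\kappa W
  \ge\frac k\kappa f(X^*)-\ell\kappa f(X).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:acc} and Remark~\ref{rem:t}}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Define $\delta$ and $\calP$ as in Section~\ref{sec:mainproof}. By the choice of $t$, Lemma~\ref{lem:surrogate}(a) applies to every neighbor of $X$. We check that $\delta\ge0$ and $\delta\ge h_X(X\triangle P)$ for all $P\in\calP$.

If the non-oblivious algorithm moves to $X'$, then $\delta\ge h_X(X')\ge\max\{0,h_X(X\triangle P)\}$. If it stops, then $\delta=0\ge h_X(X\triangle P)$. For the semi-oblivious algorithm, $\delta\ge0$ by definition, and the neighbor $X'$ kept from the group of $X\triangle P$ satisfies $\delta\ge f(X')-f(X)\ge h_X(X')\ge h_X(X\triangle P)$.

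Summing over $\calP$ and using Lemma~\ref{lem:surrogate}(b) gives \eqref{eq:progress} with $\alpha=1/\kappa$ and $\beta=\rho\kappa$. The conclusion follows as before.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:t}]
Let $t=2p(q+1)$. If $q\le p$, every move changes at most $t$ elements and the proof above applies unchanged. It also applies if larger moves are forbidden, since the exchanges of Lemma~\ref{lem:cover} have size at most $pq+1\le t$. The bound at a stopping point of the non-oblivious algorithm does not use Lemma~\ref{lem:surrogate}(a) at all.

It remains to justify Lemma~\ref{lem:surrogate}(a) for the neighbor $X'$ that the semi-oblivious algorithm keeps from the group of $X\triangle P$. Here $Y=X'\setminus X$ has at most $q$ elements. In each of the $p$ matroids, $X'$ extends to an independent set that contains all but at most $q$ elements of $X$. Hence there is $D\subseteq X\setminus X'$ with $|D|\le pq$ and $(X\setminus D)\cup Y\in\calI$. This set is in the same group as $X'$, so the minimality of $\|\bfw_{X\setminus X'}\|$ forces $\supp(\bfw)\setminus X'\subseteq D$. Thus $|Y|+|\supp(\bfw)\setminus X'|\le q+pq\le t$.
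\end{proof}

\end{document}
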